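\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\newtheorem{remark}[lem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\ri}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\perm}{\boldsymbol\epsilon}
\newcommand{\Oc}{\Omega_{\rm conv}}
\newcommand{\LE}{\Lambda_{\rm TE}}
\newcommand{\LM}{\Lambda_{\rm TM}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}
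\title{Point Spectrum of the Maxwell Equations for a Flat Interface between Stratified Dispersive Media in 2D and 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the time-harmonic Maxwell equations for two dispersive media which meet along a flat interface and whose complex permittivity $\perm$ depends only on the normal coordinate and the frequency $\omega$. Dohnal, Plum, Schmidt and Wood excluded eigenvalues of finite multiplicity. They conjectured that there are no eigenvalues at all if the range of $\omega^2\perm$ stays away from the positive half-axis. We disprove this conjecture and give two sharp corrected versions. It holds if the media approach periodic ones faster than every exponential, but fails at each fixed exponential rate. It holds for arbitrary media if the range is replaced by its convex hull, whereas every domain whose convex hull meets the positive half-axis contains the range of a medium with an eigenvalue. For periodic media with non-vanishing permittivity we determine the point spectrum exactly; it can be non-empty. Frequencies at which the permittivity vanishes always lie in the spectrum, but not always in the Weyl spectrum.
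\end{abstract}

\section{Introduction}

This paper asks whether a medium that is invariant along a plane can trap an electromagnetic field in all directions. The electric field at frequency $\omega$ satisfies
\begin{equation}\label{E:Maxw}
\nabla\times\nabla\times E-\omega^2\perm(x_1,\omega)E=0,\qquad \nabla\cdot(\perm E)=0\qquad\text{in }\R^N,\ N=2,3,
\end{equation}
where $\perm=\perm_\pm$ for $x_1\in\R_\pm:=\{\pm x_1>0\}$. The functions $\perm_\pm$ are complex-valued and depend on $\omega$ in an arbitrary way. As in \cite{DPSW}, the admissible frequencies are
$$D(\perm):=\{\omega\in\C:\perm_\pm(\cdot,\omega)\in W^{3,\infty}(\R_\pm)\}.$$
We write $W:=\omega^2\perm(\cdot,\omega)$ and $W_\pm:=\omega^2\perm_\pm(\cdot,\omega)$, and denote the closure of the range of $W_\pm$ by $K_\pm$. Three exceptional sets $\Omega_0\subset\Omega\subset\Oc$ occur:
\begin{align*}
\Omega_0&:=\{\omega\in D(\perm):0\in K_+\cup K_-\},\\
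\Omega&:=\{\omega\in D(\perm):(K_+\cup K_-)\cap[0,\infty)\neq\emptyset\},\\
\Oc&:=\{\omega\in D(\perm):(\conv K_+\cup\conv K_-)\cap[0,\infty)\neq\emptyset\}.
\end{align*}

For homogeneous $\perm_\pm$, the operator pencil $\cL$ associated with \eqref{E:Maxw} has no eigenvalues outside $\Omega_0$, see \cite{BDPW} and \cite[Theorem B]{DPSW}. For non-homogeneous media, Dohnal, Plum, Schmidt and Wood \cite{DPSW} identify parts of the resolvent set and of the Weyl spectrum. On eigenvalues, their main result for periodic media, Theorem A, says that none has finite geometric multiplicity, and they prove the same for general media. In \cite[Section 5]{DPSW} they conjecture that
\begin{equation}\label{E:conj}
\sigma_p(\cL)\setminus\Omega=\emptyset.
\end{equation}
We replace the eigenvalue statement of their Theorem A by an exact criterion, decide \eqref{E:conj}, and treat the set $\Omega_0$.

Absence of eigenvalues for Schr\"odinger operators with interface potentials is studied in \cite{DL}. The two mechanisms that produce eigenvalues below have precursors in other settings. The first is a mirror symmetry between the media. It is related to the complementary media of \cite{PR} and to the eigenvalue of infinite multiplicity of the indefinite Laplacian in \cite{BK}. In \eqref{E:Maxw} the permeability does not change sign, and the symmetry becomes a nonlinear differential equation. The second is a wave that is amplified on one side of the interface and damped on the other. Continua of bound states of this kind were found in \cite{Wang} for a non-Hermitian model. Here the wave also has to cross the interface without reflection for a whole interval of wave numbers, under a constraint on the values of $W$.

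\subsection{The Mathematical Setting}

We keep the setting of \cite{DPSW}. Fields are $\C^3$-valued, and $\partial_{x_3}=0$ if $N=2$. The pencil $\cL=(L(\omega))_{\omega\in D(\perm)}$ is given by $L(\omega)E:=\nabla\times\nabla\times E-WE$, acting from
$$\cD_\omega:=\{E\in L^2(\R^N)^3:\nabla\times E,\ \nabla\times\nabla\times E\in L^2(\R^N)^3,\ \nabla\cdot(\perm E)=0\}$$
to $\mathcal R:=\{r\in L^2(\R^N)^3:\nabla\cdot r=0\}$. A frequency $\omega\in D(\perm)$ lies in the \textbf{spectrum} $\sigma(\cL)$ unless $L(\omega)$ is a bijection with bounded inverse. It lies in the \textbf{point spectrum} $\sigma_p(\cL)$ if $L(\omega)$ is not injective. It lies in the \textbf{Weyl spectrum} $\sigma_{\rm Weyl}(\cL)$ if $L(\omega)E_n\to0$ for some $L^2$-normalized sequence $(E_n)\subset\cD_\omega$ that tends weakly to zero.

\subsection{Main Results}

From now on we write $x$ for $x_1$. For $\omega\notin\Omega_0$ put
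\begin{equation}\label{E:V}
V_\pm:=-W_\pm+\frac34\Big(\frac{W_\pm'}{W_\pm}\Big)^2-\frac{W_\pm''}{2W_\pm}.
\end{equation}
The set $\cC$ of \textbf{complementary frequencies} consists of all $\omega\in D(\perm)\setminus\Omega_0$ with
\begin{equation}\label{E:C}
W_+(0)=-W_-(0),\qquad W_+'(0)=W_-'(0),\qquad V_+(x)=V_-(-x)\quad(x>0).
\end{equation}
We call $W$ \textbf{asymptotically periodic at rate} $M>0$ if $W_\pm-W_{p,\pm}=O(e^{-M|x|})$ on $\R_\pm$ for some periodic $W_{p,\pm}\in W^{3,\infty}(\R)$. The periods $a_\pm$ may differ.

A zero of $W$ is a point $x_0\in\overline{\R_\pm}$ with $W_\pm(x_0)=0$. It is \textbf{regular} if there is $C$ such that $0<|W(t)|\le C|W(x)|$ whenever $x$ is near $x_0$ and $t$ lies strictly between $x_0$ and $x$. Zeros of finite order are regular.

\begin{mainthm}{A}[periodic $\perm_\pm$]\label{T:A}
Let $N=2,3$ and $\omega\in D(\perm)$, and let $W_+$ and $W_-$ be periodic.
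\begin{itemize}
\item[(a)] (\textbf{eigenvalues}) If $\omega\notin\Omega_0$, then $\omega\in\sigma_p(\cL)$ if and only if $\omega\in\cC$. This case occurs for suitable real-analytic $W_\pm$.
\item[(b)] (\textbf{the conjecture}) If $\omega\notin\Omega$, then $\omega\notin\sigma_p(\cL)$.
\item[(c)] (\textbf{vanishing permittivity}) If $\omega\in\Omega_0$, then $\omega\in\sigma(\cL)$. If in addition all zeros of $W$ are regular, then $\omega\notin\sigma_p(\cL)$. For $W=-\sin^2x$ one has $\omega\in\sigma(\cL)\setminus\sigma_{\rm Weyl}(\cL)$.
\end{itemize}
Parts (a) and (b) remain true if $W$ is only asymptotically periodic at every rate. The inclusion $\Omega_0\subset\sigma(\cL)$ holds for all media.
\end{mainthm}

Parts (a) and (b) are proved in Section \ref{S:per}, and part (c) in Section \ref{S:zeros}. If $\perm(\cdot,\omega)$ vanishes on an interval, gradient fields supported there are eigenfunctions \cite[Section 5]{DPSW}. For real-analytic periodic $\perm_\pm(\cdot,\omega)$ we therefore obtain
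$$\sigma_p(\cL)\setminus\{0\}=\cC\cup\{\omega\in D(\perm)\setminus\{0\}:\perm_+(\cdot,\omega)\equiv0\text{ or }\perm_-(\cdot,\omega)\equiv0\}.$$

\begin{mainthm}{B}[general $\perm_\pm$]\label{T:B}
Let $N=2,3$.
\begin{itemize}
\item[(a)] (\textbf{non-existence}) For every medium, $\sigma_p(\cL)\setminus\Oc=\emptyset$.
\item[(b)] (\textbf{existence}) Let $\omega\neq0$, and let $G\subset\C$ be open and connected with $\conv G\cap\R_+\neq\emptyset$. There is a medium with $\omega\in\sigma_p(\cL)$ such that $K_+\cup K_-\subset G$, the functions $W_\pm$ are smooth with bounded derivatives, and $W$ is asymptotically periodic at some rate. It has an eigenfunction satisfying, for some $\delta>0$ and all $m$,
$$|E(x_1,x_\parallel)|\le C_me^{-\delta|x_1|}(1+|x_\parallel|)^{-m}\qquad(x_\parallel\in\R^{N-1}).$$
\item[(c)] (\textbf{the conjecture}) For all $\omega\neq0$ and $M>0$ there is a medium, asymptotically periodic at rate $M$, with $\omega\in\sigma_p(\cL)\setminus\Omega$.
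\end{itemize}
\end{mainthm}

Part (a) is proved in Section \ref{S:conv}, and parts (b) and (c) in Section \ref{S:exist}.

Thus \eqref{E:conj} is false, and both corrected versions are sharp. By Theorem \ref{T:B}(c), the words ``at every rate'' in Theorem \ref{T:A} cannot be replaced by any fixed rate. By Theorem \ref{T:B}(a),(b), a connected open set $G$ has the property that $K_+\cup K_-\subset G$ excludes eigenvalues \emph{if and only if} $\conv G\cap\R_+=\emptyset$.

\begin{remark}
Conjecture \eqref{E:conj} holds whenever neither $\Imag W_+$ nor $\Imag W_-$ changes sign, as for passive media at real frequencies. Indeed, $\{\Imag z>0\}\cup\R_-$ and its conjugate are convex, so $\omega\notin\Omega$ then implies $\omega\notin\Oc$. At complex frequencies it fails even for Drude metals with positive coefficients, see Example \ref{X:Drude}.

Two finer questions are not settled here. We do not know whether regularity of the zeros is needed in Theorem \ref{T:A}(c), or whether an eigenvalue outside $\Omega$ can occur when only one of the sets $\conv K_\pm$ meets $[0,\infty)$.
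\end{remark}

\section{Preliminaries}

\subsection{Transformation of the Problem}

Following \cite[Lemma 2.1]{DPSW}, we take the Fourier transform in $x_\parallel$, with dual variable $k$, and rotate the tangential components so that $\nabla$ becomes $(\partial_x,\ri l,0)$ with $l=|k|$. This is a unitary map $E\mapsto(u,v,w)$. With $h:=v'-\ri lu$, it sends
\begin{equation}\label{E:fibre}
\begin{aligned}
\nabla\times E&\mapsto(\ri lw,\,-w',\,h),\\
L(\omega)E&\mapsto(\ri lh-Wu,\ -h'-Wv,\ -w''+(l^2-W)w).
\end{aligned}
\end{equation}
If $E\in\cD_\omega$, then for almost every $k$ we have $u\in L^2(\R)$, $h,v\in H^1(\R)$, $w\in H^2(\R)$ and $(Wu)'=-\ri lWv$.

Put $\zeta=l^2$. Where $W\neq0$, the equation $L(\omega)E=0$ is equivalent to $u=\ri lh/W$ together with
\begin{gather}
w''=(\zeta-W)w,\label{E:TE}\\
h'=-Wv,\qquad v'=(1-\zeta/W)h.\label{E:TM}
\end{gather}
Both equations have the form $(Py')'=Qy$, with $(P,Q)=(1,\zeta-W)$ and $(P,Q)=(-1/W,\,1-\zeta/W)$, respectively. A \textbf{bound state} is a non-trivial solution for which $(y,Py')$ is locally absolutely continuous and square integrable on $\R$. Let $\LE$ be the set of $\zeta\in\C$ for which \eqref{E:TE} has a bound state. For $\omega\notin\Omega_0$ define $\LM$ in the same way from \eqref{E:TM}.

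\begin{lem}\label{L:fibre}
If $\omega\in\sigma_p(\cL)\setminus\Omega_0$, then $\LE\cap\R_+$ or $\LM\cap\R_+$ is uncountable. Conversely, let $\omega\neq0$ and suppose that $\LE$ or $\LM$ contains an open interval $J\subset\R_+$ on which bound states can be chosen $L^2$-continuously in $\zeta$. Then $\omega\in\sigma_p(\cL)$.
\end{lem}

\begin{proof}
The transform of an eigenfunction is non-zero for a set of $k$ of positive measure. This gives the first claim. For the second, take $0\neq\varphi\in C_c^\infty(\{k:|k|^2\in J\})$ and let $E$ have the transform $\varphi(k)(0,0,w)$ or $\varphi(k)(\ri lh/W,v,0)$, formed from the bound state at $\zeta=|k|^2$. By \eqref{E:fibre}, $\nabla\times E\in L^2$ and $\nabla\times\nabla\times E=WE$. Taking the divergence gives $\nabla\cdot(\perm E)=0$.
\end{proof}

On an interval in $\R_\pm$ where $W\neq0$, choose a continuous $\phi$ with $\phi^2=-1/W$. Then \eqref{E:TM} reads $(\phi^2h')'=(\zeta\phi^2+1)h$. As in \cite[Section 2.1]{DPSW}, the substitution $z=\phi h$ turns it into
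\begin{equation}\label{E:z}
z''=(\zeta+V)z,\qquad V=\phi''/\phi+\phi^{-2}=V_\pm.
\end{equation}

\subsection{Fundamental Estimates}

We use three classical facts about entire functions of order at most $\frac12$. An entire quotient of two of them is again of this kind. Such a function without zeros is constant (Hadamard). Such a function that tends to zero along both rays $\arg\zeta=\pm\pi/3$ vanishes identically (Phragm\'en--Lindel\"of).

Let $V$ be bounded and complex-valued, and let $c,s$ solve $z''=(\zeta+V)z$ with Cauchy data $(1,0)$ and $(0,1)$ at $x=0$. They are entire in $\zeta=l^2$, where $\Real l\ge0$. For fixed $x\geq0$ and $|l|\to\infty$,
\begin{equation}\label{E:cs}
c-\cosh lx,\quad s'-\cosh lx,\quad s\quad\text{are all}\quad O(|l|^{-1}e^{x\Real l}),
\end{equation}
see \cite[Chapter 1]{PT}. The last assertion of the next lemma is the Borg--Marchenko theorem for complex potentials \cite{BPW}. We include Bennewitz's short argument \cite{Ben}.

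\begin{lem}\label{L:Weyl}
Let $V\in L^\infty(\R_+)$ and $\Real l>\|V\|_\infty+2$. Up to a factor, the only solution of $z''=(l^2+V)z$ in $H^1(\R_+)$ is
$$\psi(x)=\exp\Big(-lx+\int_0^xn(t,l)\dd t\Big),\qquad |n|\le\frac{\|V\|_\infty+1}{2\Real l},$$
where $n$ is holomorphic in $l$. The values $n(0,l)$ for large real $l$ determine $V$.
\end{lem}

\begin{proof}
The map $n\mapsto-\int_x^\infty e^{-2l(t-x)}(V-n^2)\dd t$ is a contraction of the unit ball of $L^\infty(\R_+)$. Its fixed point is holomorphic in $l$, obeys the stated bound, and solves $n'-2ln+n^2=V$. Hence $\psi$ is a solution. The Wronskian of two $H^1$-solutions is an integrable constant, so it vanishes.

Suppose $V_1,V_2$ give the same $n(0,l)$ for large real $l$, and hence for large $\Real l$. Then $s_1\psi_2-\psi_1s_2=s_1c_2-c_1s_2$. For fixed $x$, the right side is entire in $\zeta$ of order at most $\frac12$. The left side tends to zero on $\arg\zeta=\pm\pi/3$ by \eqref{E:cs}. Thus $s_1/\psi_1=s_2/\psi_2$. Differentiation in $x$ gives $\psi_1^2=\psi_2^2$, so $V_1=V_2$.
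\end{proof}

Now consider \eqref{E:TE} or \eqref{E:TM} with an $a$-periodic coefficient in $W^{3,\infty}(\R)$, without zeros in the second case. The monodromy matrix has determinant one. Denote its trace by $\Delta(\zeta)$ and its spectral radius by $e^{a\gamma(\zeta)}$.

\begin{lem}\label{L:Floquet}
The function $\Delta$ is non-constant and entire of order at most $\frac12$. Moreover, $\gamma(\zeta)=\Real\sqrt\zeta+o(1)$ as $|\zeta|\to\infty$.
\end{lem}

\begin{proof}
The function $\phi$ in \eqref{E:z} is periodic or antiperiodic. So in both cases \eqref{E:cs} gives, with a fixed sign,
$$\pm\Delta=2\cosh al+O(|l|^{-1}e^{a\Real l})=2\cosh al+o(1+|2\cosh al|).$$
We have $a\gamma=F(\Delta)$, where $F(t)$ is the logarithm of the larger modulus of the roots of $\mu+\mu^{-1}=t$. The function $F$ is even and continuous, $F(t)-\log|t|\to0$ at infinity, and $F(2\cosh al)=a\Real l$. The claims follow.
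\end{proof}

\section{Non-Existence of Eigenvalues}

We first determine when bound states exist for all large wave numbers. The non-existence theorems are then reduced to this case by analytic continuation.

\subsection{Complementary Media}

For $\omega\notin\Omega_0$ and $t\ge0$ choose continuous $\phi_1,\phi_2$ with $\phi_1(t)^2=-1/W_+(t)$ and $\phi_2(t)^2=-1/W_-(-t)$. Put $V_j=\phi_j''/\phi_j+\phi_j^{-2}$. Then \eqref{E:C} becomes
\begin{equation}\label{E:C2}
\phi_1(0)^2=-\phi_2(0)^2,\qquad \frac{\phi_1'(0)}{\phi_1(0)}=\frac{\phi_2'(0)}{\phi_2(0)},\qquad V_1=V_2.
\end{equation}

\begin{proposition}\label{P:large}
The set $\LE\cap\R_+$ is bounded. If $\omega\notin\Omega_0$, then $\LM$ contains all large real $\zeta$ if and only if $\omega\in\cC$. Moreover, $\cC\subset\sigma_p(\cL)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{L:Weyl} on $\R_+$ and, after reflection, on $\R_-$. For \eqref{E:TE} the matching condition at $0$ has the form $-2l+O(1/l)=0$, which fails for large $l$.

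For \eqref{E:TM}, the decaying solutions with $h(0)=1$ are $\phi_j(0)\psi_j/\phi_j$, where $\psi_j$ belongs to $V_j$. Continuity of $v=\phi^2h'$ at $0$ means
$$\sum_{j=1}^2\phi_j(0)^2\Big(-l-\frac{\phi_j'(0)}{\phi_j(0)}+n_j(0,l)\Big)=0.$$
Since $n_j=O(1/l)$, this holds for all large $l$ exactly when the first two conditions in \eqref{E:C2} hold and $n_1(0,l)=n_2(0,l)$. By Lemma \ref{L:Weyl} the last identity is equivalent to $V_1=V_2$. The resulting bound states are $L^2$-continuous in $l$ by dominated convergence, so Lemma \ref{L:fibre} applies.
\end{proof}

\begin{example}\label{X:pend}
Let $\theta$ solve the pendulum equation $\theta''=-2\sin\theta$ with $\theta(0)=\pi/2$ and $\theta'(0)=0$. It is even, periodic and real-analytic. For $W_\pm=e^{\pm\ri\theta}$ we have $W_\pm(0)=\pm\ri$, $W_\pm'(0)=0$ and
$$V_\pm=-\cos\theta-\tfrac14\theta'^2\mp\ri\big(\sin\theta+\tfrac12\theta''\big)=-2\cos\theta.$$
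Hence \eqref{E:C} holds, and this periodic medium has an eigenvalue although $|W|=1$.
\end{example}

In this example $W$ crosses the positive half-axis. The next result shows that complementary media can never stay away from it.

\begin{proposition}\label{P:mono}
For every medium, $\cC\subset\Omega$.
\end{proposition}

\begin{proof}
Suppose $\omega\in\cC\setminus\Omega$. Taking principal square roots, we may assume that $\alpha_j:=\arg\phi_j$ satisfies $2|\alpha_j|\le\pi-\delta$ for some $\delta\in(0,\pi/2)$. With $\vartheta:=\alpha_1-\alpha_2$ this gives
\begin{equation}\label{E:angles}
|\alpha_1+\alpha_2|+|\vartheta|\le\pi-\delta.
\end{equation}
Put $r:=\phi_1/\phi_2$ and $J:=\phi_1'\phi_2-\phi_1\phi_2'$. By \eqref{E:C2}, $J(0)=0$ and, after interchanging the indices if necessary, $r(0)=\ri$ and $\vartheta(0)=\pi/2$. Both $\phi_j$ solve $\phi''=V_1\phi-1/\phi$, so
$$J'=r-\frac1r,\qquad \vartheta'=\Imag\frac{J}{\phi_1\phi_2}.$$
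In particular $J(t)=2\ri t+o(t)$, and \eqref{E:angles} shows that $\vartheta'>0$ for small $t>0$.

Assume $\vartheta'>0$ on $(0,T)$. On this interval $r$ and $-1/r$ have the arguments $\vartheta$ and $\pi-\vartheta$. Both therefore lie in the convex cone
$$\{z\neq0:|\arg z-\pi/2|\le\vartheta(T)-\pi/2\},$$
and so does $J(T)$. By \eqref{E:angles}, at $t=T$,
$$\Big|\arg\frac{J}{\phi_1\phi_2}-\frac\pi2\Big|\le\Big(\vartheta-\frac\pi2\Big)+(\pi-\delta-\vartheta)=\frac\pi2-\delta.$$
Thus $\vartheta'(T)>0$. It follows that $\vartheta'>0$ on all of $\R_+$, so $\pi/2\le\vartheta\le\pi-\delta$ there. Consequently
$$\Imag J'=(|r|+|r|^{-1})\sin\vartheta\ge2\sin\delta.$$
This is impossible, because $\phi_j$ and $\phi_j'$, and hence $J$, are bounded.
\end{proof}

\subsection{General $\perm$}\label{S:conv}

\begin{proof}[Proof of Theorem \ref{T:B}(a)]
Let $\omega\notin\Oc$. Strict separation of $\conv K_+$ from $[0,\infty)$ gives $\beta\in\C$ with $\Real\beta\ge0$ and $\Real(-\beta W_+)\ge c>0$. After a small change of $\beta$ and $c$ we have $\Real\beta>0$. For $\zeta>0$, the form
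$$\mathfrak b_\zeta(y,\varphi)=\int_0^\infty\big(Py'\overline{\varphi'}+Qy\overline\varphi\big)\dd x$$
is then coercive on $H^1(\R_+)$ after multiplication by $\beta$ in the case \eqref{E:TE}, and by $\overline\beta$ in the case \eqref{E:TM}.

By the Lax--Milgram lemma on $H_0^1(\R_+)$, the $H^1$-solutions of $(Py')'=Qy$ are the multiples of a unique $y_+$ with $y_+(0)=1$. Since $\mathfrak b_\zeta$ is affine in $\zeta$, this solution is analytic in $\zeta\in\R_+$. So is $(Py_+')(0)=-\mathfrak b_\zeta(y_+,e^{-x})$. The same argument gives $y_-$ on $\R_-$.

Thus each of $\LE\cap\R_+$ and $\LM\cap\R_+$ is the zero set of an analytic function $(Py_+')(0)-(Py_-')(0)$, and is either countable or all of $\R_+$. Propositions \ref{P:large} and \ref{P:mono} exclude the second alternative. Lemma \ref{L:fibre} completes the proof.
\end{proof}

\subsection{Periodic and Asymptotically Periodic Media}\label{S:per}

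The spectral bands of the two media may now separate a given $\zeta$ from the large positive numbers. Continuation across a band exchanges decaying and growing solutions, so a further argument is needed.

\begin{proposition}\label{P:per}
Let $W$ be asymptotically periodic at every rate. Let $\Lambda=\LE$, or let $\omega\notin\Omega_0$ and $\Lambda=\LM$. If $\Lambda$ is uncountable, then it contains all large real $\zeta$. In particular, $\LE$ is countable.
\end{proposition}

\begin{proof}
1) Write the equation as a trace-free system $Y'=AY$, and let $A_\pm$ be the coefficient matrices belonging to $W_{p,\pm}$. Let $\Phi,\Phi_\pm$ be the fundamental matrices equal to $I$ at $0$. Then $Z=\Phi_\pm^{-1}\Phi$ solves
$$Z'=\Phi_\pm^{-1}(A-A_\pm)\Phi_\pm Z.$$
On $\R_\pm$ the coefficient of this equation decays faster than every exponential, locally uniformly in $\zeta$. Hence $Z$ converges equally fast, as $x\to\pm\infty$, to an entire matrix $Z_\pm(\zeta)$ of determinant one, and $\Phi-\Phi_\pm Z_\pm\in L^2(\R_\pm)$.

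The matrices $M_\pm:=Z_\pm^{-1}\Phi_\pm(a_\pm)Z_\pm$ are entire. They have trace $\Delta_\pm$ and spectral radius $e^{a_\pm\gamma_\pm}$, as in Lemma \ref{L:Floquet}. By Floquet theory, $\zeta\in\Lambda$ if and only if there is $\xi\neq0$ with
\begin{equation}\label{E:common}
M_\pm\xi=\mu_\pm\xi,\qquad|\mu_+|<1<|\mu_-|.
\end{equation}

2) We show that $M_+$ and $M_-$ commute. Otherwise their commutator has a row $(c_1,c_2)\not\equiv0$. This row annihilates $\xi$ in \eqref{E:common}. So $e:=(c_2,-c_1)^\top$ satisfies $\det(M_+e,e)=0$ on $\Lambda$, and hence on $\C$. Therefore $M_+e=\mu e$ with a meromorphic $\mu$ satisfying $\mu^2-\Delta_+\mu+1=0$. This equation gives $|\mu|\le|\Delta_+|+1$, so $\mu$ is entire of order at most $\frac12$, and it has no zeros. Then $\mu$ and $\Delta_+$ are constant, contrary to Lemma \ref{L:Floquet}.

3) Off the discrete set $S=\{\Delta_+^2=4\}$, both eigenvectors of $M_+$ are therefore eigenvectors of $M_-$. The corresponding pairs of eigenvalues are locally holomorphic and have the form $(\mu_+,\mu_-)$ and $(\mu_+^{-1},\mu_-^{-1})$. Thus
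$$p(\zeta):=\Big|\frac{\log|\mu_+|}{a_+}-\frac{\log|\mu_-|}{a_-}\Big|$$
is well defined and subharmonic on $\C\setminus S$. Since $p\le\gamma_++\gamma_-$, it extends subharmonically to $\C$. By \eqref{E:common}, $p>0$ on the non-empty set $\Lambda\setminus S$.

For large $R$ we have $\gamma_\pm>0$ on the connected set $\Pi=\{\Real\sqrt\zeta>R\}$. On $\Pi$ select the pair with $|\mu_+|<1$. Then either $|\mu_-|>1$ throughout $\Pi$, so that $\Pi\subset\Lambda$, or $|\mu_-|<1$ throughout $\Pi$.

In the second case $p=|\gamma_+-\gamma_-|$ on $\Pi$, which tends to zero at infinity by Lemma \ref{L:Floquet}. The same lemma shows that $p$ is bounded off $\Pi$. A bounded subharmonic function on $\C$ is constant, so $p\equiv0$, a contradiction. Hence $\Pi\subset\Lambda$. The last assertion now follows from Proposition \ref{P:large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}(a),(b)]
If $\omega\in\sigma_p(\cL)\setminus\Omega_0$, then $\LM$ contains all large real $\zeta$ by Lemma \ref{L:fibre} and Proposition \ref{P:per}. Part (a) thus follows from Proposition \ref{P:large} and Example \ref{X:pend}. Part (b) follows from (a) and Proposition \ref{P:mono}.
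\end{proof}

\section{Existence of Eigenvalues}\label{S:exist}

We start from one periodic medium and perturb it with opposite signs on the two half-lines. The perturbation is chosen so that the two shifted bands enclose a small region of the $\zeta$-plane. In this region the same Floquet wave decays towards both ends of the line. An exponentially decaying correction then removes its reflection at the interface for all $\zeta$ in the region at once.

We write \eqref{E:TE} as
\begin{equation}\label{E:q}
w''=(\zeta+q)w,\qquad q=-W,
\end{equation}
and put $[f,g]:=fg'-f'g$. If $f,g$ solve \eqref{E:q} at $\zeta,\mu$, respectively, then $[f,g]'=(\mu-\zeta)fg$.

\subsection{A Dressing Transformation}

The next lemma is a form of the Gelfand--Levitan--Marchenko dressing, see \cite{ZS} and the continuous binary Darboux transformation of \cite{Ryb}. We need it for a complex density on a contour, so we give the calculation.

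Let $\Gamma$ be the positively oriented boundary of a smooth Jordan domain $B$. Let $q$ be smooth, and let $g(x,\mu)$ solve \eqref{E:q} at $\zeta=\mu$, holomorphically for $\mu$ near $\overline B$. For $\tau\in C(\Gamma)$ set
$$\langle y,z\rangle:=\frac1{2\pi\ri}\oint_\Gamma y(\mu)z(\mu)\tau(\mu)\dd\mu,\qquad H_x(\nu,\mu):=\frac{[g(\cdot,\nu),g(\cdot,\mu)](x)}{\mu-\nu}.$$
The kernel $H_x$ is holomorphic, also on the diagonal, and $\partial_xH_x=g(x,\nu)g(x,\mu)$. Define $(T_xy)(\nu):=\langle H_x(\nu,\cdot),y\rangle$.

\begin{lem}\label{L:dress}
Let $\tau$ vanish outside a compact set $\Gamma'\subset\Gamma$, and let $1+T_x$ be invertible on $C(\Gamma')$ for $x$ in an interval. Put
$$\tilde g:=(1+T_x)^{-1}g,\qquad b:=\langle g,\tilde g\rangle,\qquad\tilde q:=q-2b'.$$
Let $f$ solve \eqref{E:q} at $\zeta\in B$, and put $m(x,\mu):=[f,g(\cdot,\mu)](x)/(\mu-\zeta)$. Then $\tilde f:=f-\langle m,\tilde g\rangle$ solves $\tilde f''=(\zeta+\tilde q)\tilde f$, and
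\begin{equation}\label{E:data}
\tilde g'=(1+T_x)^{-1}(g'-bg),\qquad\tilde f'=f'-bf-\langle m,\tilde g'\rangle.
\end{equation}
\end{lem}

\begin{proof}
The identities $(\partial_xT_x)y=\langle g,y\rangle g$ and $m'=fg$ give \eqref{E:data}. A second differentiation and the definition of $H_x$ give, respectively,
\begin{align*}
(1+T_x)\tilde g''&=(\nu+q)g-b'g-bg'-\langle g,\tilde g'\rangle g,\\
(1+T_x)(\mu\tilde g)&=\nu g-bg'+\langle g',\tilde g\rangle g.
\end{align*}
The difference of the right sides is $\tilde qg$. Hence $\tilde g''=(\mu+\tilde q)\tilde g$. Since $\langle(\mu-\zeta)m,\tilde g\rangle=f\langle g',\tilde g\rangle-bf'$, we obtain
\begin{align*}
\tilde f''&=(\zeta+q)f-b'f-bf'-f\langle g,\tilde g'\rangle-\langle m,(\mu+\tilde q)\tilde g\rangle\\
&=(\zeta+q-2b')f-(\zeta+\tilde q)\langle m,\tilde g\rangle=(\zeta+\tilde q)\tilde f.\qedhere
\end{align*}
\end{proof}

\subsection{Matching at the Interface}

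\begin{proposition}\label{P:lens}
Let $q_0\in C^\infty(\R)$ be $a$-periodic and not real-analytic. Suppose that its discriminant satisfies $\Delta(\zeta_0)\in(-2,2)$ and $\Delta'(\zeta_0)\neq0$. Then there is a smooth $a$-periodic $U$ with the following property. For each small $\eta>0$ there is a potential $q$ with
\begin{equation}\label{E:small}
|\partial_x^j(q-q_0\mp\eta U)|\le C_j\,\eta\,e^{-2\eta|x|}\qquad(x\in\R_\pm,\ j\ge0),
\end{equation}
where the $C_j$ do not depend on $\eta$, such that \eqref{E:q} has a bound state $w(\cdot,\zeta)$ for all $\zeta$ in a disc around $\zeta_0$. It is holomorphic in $\zeta$ and satisfies $|w|+|w'|\le Ce^{-\eta|x|/2}$ on this disc.
\end{proposition}

\begin{proof}
1) \emph{Floquet solutions.} Near $\zeta_0$, the potential $q_0$ has Floquet solutions $f_0,g_0$ with distinct multipliers $e^{-a\kappa_0},e^{a\kappa_0}$, all holomorphic in $\zeta$. From $\Delta=2\cosh a\kappa_0$ we get $\Real\kappa_0(\zeta_0)=0$ and $\partial_\zeta\kappa_0(\zeta_0)\neq0$. Also $d(\zeta):=[f_0,g_0]\neq0$. Let $B$ be the local preimage under $\kappa_0$ of a small disc centred at $\kappa_0(\zeta_0)$. On $\Gamma=\partial B$ the function $\Real\kappa_0$ has exactly two zeros $\zeta_1,\zeta_2$.

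For smooth $a$-periodic $U$ and small complex $\eta$, these objects continue to Floquet data $f_\eta,g_\eta,\kappa_\eta$ of $q_0+\eta U$, holomorphic in $(\zeta,\eta)$ near $\overline B\times\{0\}$. Integrating $[f_0,g_\eta]'=\eta Uf_0g_\eta$ over one period gives
$$\kappa_\eta=\kappa_0+\eta\dot\kappa+O(\eta^2),\qquad\dot\kappa(\zeta)=\frac1{a\,d(\zeta)}\int_0^aUf_0g_0\dd x.$$

2) \emph{Choice of $U$.} We claim that the functions $y_j:=(f_0g_0)(\cdot,\zeta_j)$, $j=0,1,2$, are linearly independent. As products of solutions, they satisfy
\begin{equation}\label{E:third}
y_j'''-4q_0y_j'-2q_0'y_j=4\zeta_jy_j'.
\end{equation}
Suppose $\sum c_jy_j=0$. By \eqref{E:third}, $\sum c_j\zeta_jy_j$ is constant. By \eqref{E:third} again, $\sum c_j\zeta_j^2y_j$ is an affine function of $q_0$. Solving this Vandermonde system, we find $y_j=\alpha+\beta q_0\not\equiv0$ for any $j$ with $c_j\neq0$. Then \eqref{E:third} becomes
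$$\beta q_0'''=(4\beta\zeta_j+6\beta q_0+2\alpha)q_0'.$$
So $q_0$ is constant if $\beta=0$, and real-analytic in any case. This contradiction proves the claim.

We can therefore fix $U$ with $\dot\kappa(\zeta_0)=1$ and $\dot\kappa(\zeta_1)=\dot\kappa(\zeta_2)=-3$. For small $\eta>0$ put $\Gamma_\pm:=\{\mu\in\Gamma:\pm\Real\kappa_0(\mu)\le\eta\}$. Then
\begin{equation}\label{E:signs}
\pm\Real\kappa_{\pm\eta}\ge\eta/2\ \text{ near }\zeta_0,\qquad\pm\Real\kappa_{\pm\eta}\le-\eta\ \text{ on }\Gamma_\pm.
\end{equation}
The second inequality holds on fixed neighbourhoods of $\zeta_1,\zeta_2$ on which $\Real\dot\kappa\le-5/2$. It holds on the rest of $\Gamma_\pm$ because $|\Real\kappa_0|$ is bounded below there, independently of $\eta$.

Let $\chi_0$ be a Lipschitz function equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$, and put $\chi:=\chi_0(\Real\kappa_0/\eta)$ on $\Gamma$. Then $\chi$ is supported in $\Gamma_+$ and $1-\chi$ in $\Gamma_-$. In the H\"older algebra $X:=C^{1/4}(\Gamma)$ we have
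\begin{equation}\label{E:chi}
\|\chi\|_X\le C\eta^{-1/4}.
\end{equation}

3) \emph{The matching equation.} Let $\cA\subset X$ be the closed subalgebra of functions that extend holomorphically to $B$ and continuously to $\overline B$. By the Plemelj--Privalov theorem \cite{Mus}, the Cauchy integral $y\mapsto\frac1{2\pi\ri}\oint_\Gamma\frac{y(\mu)}{\mu-\zeta}\dd\mu$, $\zeta\in B$, is a bounded map $X\to\cA$.

Apply the formulas of Lemma \ref{L:dress} at $x=0$, with $f=f_\eta$, $g=g_\eta$ and a small density $\tau\in X$. The operator $T_0$ has norm $O(\|\tau\|_X)$ on $X$. Hence $\tilde g(0)$ and $\tilde g'(0)$ are holomorphic $X$-valued functions of $(\eta,\tau)$ near $0\in\C\times X$. The terms containing $m$ are Cauchy integrals multiplied by $f_\eta(0,\zeta)$ or $f_\eta'(0,\zeta)$. So the Cauchy data
$$F(\eta,\tau):=(\tilde f(0,\cdot),\tilde f'(0,\cdot))^\top\in\cA^2$$
depend holomorphically on $(\eta,\tau)$. We seek a zero of the holomorphic map
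$$R(\eta,\tau_+,\tau_-):=\det\big(F(-\eta,\tau_-),F(\eta,\tau_+)\big)\in\cA.$$

We have $R(0)=0$. By \eqref{E:data}, the linear part of $R$ is $\eta R_1-S(\tau_+-\tau_-)$, where $R_1\in\cA$ and
$$(S\tau)(\zeta)=\frac1{2\pi\ri}\oint_\Gamma\Big(f_0(0,\zeta)^2g_0(0,\mu)^2+\frac{[f_0(\cdot,\zeta),g_0(\cdot,\mu)](0)^2}{\mu-\zeta}\Big)\tau(\mu)\dd\mu.$$
For $\tau\in\cA$, Cauchy's formula gives $S\tau=d^2\tau$. The remainder $R_2$ of $R$ satisfies $\|R_2\|\le Ct^2$ and $\|DR_2\|\le Ct$ on balls of small radius $t$.

Take $\tau_+=\chi\tau$ and $\tau_-=(\chi-1)\tau$ with $\tau\in\cA$. The equation $R=0$ becomes
$$\tau=d^{-2}\big(\eta R_1+R_2(\eta,\chi\tau,(\chi-1)\tau)\big).$$
On the ball $\|\tau\|_X\le(\|d^{-2}R_1\|_X+1)\eta$ of $\cA$, the argument of $R_2$ is $O(\eta^{3/4})$ by \eqref{E:chi}. The term with $R_2$ is therefore $O(\eta^{3/2})$, with Lipschitz constant $O(\eta^{1/2})$ in $\tau$. For small $\eta$ the contraction principle gives a solution. The resulting densities $\tau_\pm$ are supported in $\Gamma_\pm$ and satisfy $\|\tau_\pm\|_\infty\le C\eta$.

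4) \emph{The two half-lines.} On $\overline{\R_\pm}$ use the potential $q_0\pm\eta U$, the solutions $f_{\pm\eta},g_{\pm\eta}$ and the density $\tau_\pm$. The kernel satisfies
$$H_{x+a}(\nu,\mu)=e^{a(\kappa_{\pm\eta}(\nu)+\kappa_{\pm\eta}(\mu))}H_x(\nu,\mu).$$
So \eqref{E:signs} gives, for $\pm x\ge0$ and $\nu,\mu\in\Gamma_\pm$, uniformly in $\eta$,
$$|\partial_x^jg_{\pm\eta}|\le C_je^{-\eta|x|},\qquad|\partial_x^jH_x|\le C_je^{-2\eta|x|}.$$
Thus $\|\partial_x^jT_x\|\le C_j\eta$ on $C(\Gamma_\pm)$, and Lemma \ref{L:dress} applies on the whole half-line. It follows that $|\partial_x^j\tilde g|\le C_je^{-\eta|x|}$ and $|\partial_x^jb|\le C_j\eta e^{-2\eta|x|}$. Defining $q$ on $\R_\pm$ as the dressed potential, we obtain \eqref{E:small}.

For $\zeta$ near $\zeta_0$, the formulas of the lemma and \eqref{E:signs} give
$$|\tilde f_\pm|+|\tilde f_\pm'|\le C|e^{-\kappa_{\pm\eta}(\zeta)x}|\le Ce^{-\eta|x|/2}\qquad(\pm x\ge0).$$
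Since $\tau_\pm$ vanishes off $\Gamma_\pm$, the Cauchy data of $\tilde f_\pm$ at $0$ are $F(\pm\eta,\tau_\pm)$. They are close to those of $f_0$, hence non-zero, and they are proportional because $R=0$. The factor of proportionality is holomorphic in $\zeta$. Multiplying $\tilde f_-$ by it and joining the two functions gives $w$.
\end{proof}

\subsection{Media with Prescribed Range}

\begin{lem}\label{L:loop}
Let $G\subset\C$ be open and connected, and let $\zeta_0\in\conv G$. There is a smooth $1$-periodic $W_0:\R\to G$ such that $q_0=-W_0$ satisfies the hypotheses of Proposition \ref{P:lens}.
\end{lem}

\begin{proof}
We use the loop argument of convex integration \cite{Gro}. Fix $z_*\in G$ and consider the non-constant smooth loops $\R/\mathbb Z\to G$ that equal $z_*$ near $0$. Their means form a convex set, by concatenation. This set is dense in $\conv G$, since a loop can spend almost all its time at finitely many given points in given proportions. It therefore contains the open set $\conv G$.

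Choose such a loop $\ell$ with mean $\zeta_0+\theta^2$, where $\theta\in(0,\pi)$ is small. The functions $\ell(n\,\cdot)$ are bounded and converge weakly to this mean. By the Arzel\`a--Ascoli theorem applied to the Volterra equations, the discriminants $\Delta_n$ of $w''=(\zeta-\ell(nx))w$ over $[0,1]$ converge locally uniformly to $2\cosh\sqrt{\zeta-\zeta_0-\theta^2}$. At $\zeta_0$ the limit has the value $2\cos\theta$ and a non-zero derivative.

Hurwitz's theorem gives points $z_n\to\zeta_0$ with $\Delta_n(z_n)=2\cos\theta$ and $\Delta_n'(z_n)\neq0$. Take $W_0=\ell(n\,\cdot)+\zeta_0-z_n$ with $n$ large. It has values in $G$. It is not real-analytic, being non-constant but constant on an interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}(b),(c)]
Choose $\zeta_0\in\conv G\cap\R_+$, apply Lemma \ref{L:loop} and Proposition \ref{P:lens}, and set $\perm(\cdot,\omega)=-q/\omega^2$. By \eqref{E:small}, $W=-q$ is asymptotically periodic at rate $2\eta$, and $K_+\cup K_-\subset G$ for small $\eta$. Lemma \ref{L:fibre} yields an eigenfunction with transform $\varphi(k)(0,0,w(x,|k|^2))$. By Cauchy's estimates, all $k$-derivatives of this function are $O(e^{-\eta|x|/2})$. Integration by parts in $k$ gives the decay asserted in (b).

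For (c), take $G=\C\setminus[0,\infty)$, so that $\omega\notin\Omega$. For $s>0$ the medium $s^2W(s\,\cdot)$ has the eigenfunction $E(s\,\cdot)$, still satisfies $\omega\notin\Omega$, and is asymptotically periodic at rate $2\eta s$.
\end{proof}

\begin{example}\label{X:Drude}
Let $\Imag\omega<0$ and $\Real\omega\neq0$. For the Drude law $\perm=1-c/(\omega^2+\ri\gamma\omega)$ we have $W=\omega^2-c\omega/(\omega+\ri\gamma)$. This vanishes at $(c,\gamma)=(|\omega|^2,-2\Imag\omega)$, where $\partial_\gamma W/\partial_cW=-\ri\omega\notin\R$. So $(c,\gamma)\mapsto W$ is a local diffeomorphism there. Apply Theorem \ref{T:B}(b) to a small disc around $0$, slit along $[0,\infty)$. We obtain positive, nearly constant coefficients $c(x)$ and $\gamma(x)$ for which $\omega\in\sigma_p(\cL)\setminus\Omega$.
\end{example}

\section{The Spectrum in $\Omega_0$}\label{S:zeros}

The three propositions of this section prove Theorem \ref{T:A}(c). Norms without an index are $L^2$-norms.

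\subsection{General $\perm$}

\begin{proposition}\label{P:zero}
For every medium, $\Omega_0\subset\sigma(\cL)$.
\end{proposition}

\begin{proof}
Let $\omega\notin\sigma(\cL)$. For $x_0\in\R$ and $\delta>0$ put $f=e^{-\delta|x-x_0|}$. Let $r$ have the transform $(\ri lf,-f',0)$ for $\delta<l<2\delta$, and $0$ otherwise. Then $r\in\mathcal R$, and each fibre has squared norm at most $5\delta$.

For $E=L(\omega)^{-1}r$, the norms of $E$ and $\nabla\times\nabla\times E$, and hence that of $\nabla\times E$, are at most $C\|r\|$. By \eqref{E:fibre}, there is therefore $k$ with $\delta<l<2\delta$ such that
$$\|u\|^2+\|h\|^2+\|h'\|^2\le C\delta,\qquad Wu=\ri l(h-f),$$
with $C$ independent of $\delta$ and $x_0$. In particular $\|h\|_\infty^2\le C\delta$. Fix $\delta$ so small that $|h-f|\ge\frac12$ on $[x_0-1,x_0+1]$. Then $|Wu|\ge\delta/2$ almost everywhere on this interval, so $\int_{x_0-1}^{x_0+1}|W|^{-2}\dd x$ is bounded uniformly in $x_0$.

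If $\lambda$ is a Lipschitz constant of $W_\pm$, this integral is at least $\int_0^1(|W(x_0)|+\lambda t)^{-2}\dd t$. Hence $\inf|W|>0$.
\end{proof}

\subsection{Media Periodic in $\R^N_\pm$}

\begin{proposition}
Let $W_\pm$ be periodic, let $\omega\in\Omega_0$, and let all zeros of $W$ be regular. Then $\omega\notin\sigma_p(\cL)$.
\end{proposition}

\begin{proof}
Suppose there is an eigenfunction. Its component $w$ vanishes by Proposition \ref{P:per}. So for uncountably many $\zeta$, system \eqref{E:TM} has a non-trivial solution $(h,v)\in H^1(\R)^2$ with $h/W\in L^2(\R)$. Since $W_\pm$ are Lipschitz, $h$ vanishes at each zero $x_0$ of $W$. Therefore
\begin{equation}\label{E:Volt}
h(x)=-\int_{x_0}^xWv\dd t,\qquad v'(x)=\Big(\frac\zeta{W(x)}-1\Big)\int_{x_0}^xWv\dd t.
\end{equation}

Consider a compact interval with endpoint $x_0$ that contains no other zero. On it $W(t)/W(x)$ is bounded for $t$ between $x_0$ and $x$, by regularity. Picard iteration shows that \eqref{E:Volt} has a unique solution with given $v(x_0)$. This solution is entire in $\zeta$ and obeys
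\begin{equation}\label{E:type}
|h(x)|+|v(x)|\le C|v(x_0)|\exp\big(C(1+|\zeta|)^{1/2}|x-x_0|\big).
\end{equation}
Together with uniqueness for \eqref{E:TM} away from the zeros, this shows that a non-trivial pair $(h,v)$ is nowhere equal to $(0,0)$.

By periodicity there are consecutive zeros $x_0<x_1$ in the same open half-line. Let $Y_j=(h_j,v_j)$ be the solution on $(x_0,x_1)$ obtained from \eqref{E:Volt} at $x_j$ with $v(x_j)=1$. Then $Y_0$ and $Y_1$ are proportional for uncountably many $\zeta$, and hence for all $\zeta$. The factor is entire, has order at most $\frac12$ and has no zeros. It is thus constant. Using \eqref{E:type} from both ends, we obtain
$$|h_0(x,\zeta)|\le C\exp\big(C_0|\zeta|^{1/2}\dist(x,\{x_0,x_1\})\big)\qquad(|\zeta|\ge1).$$

On $I=[x_0+\delta,x_1-\delta]$ the function $z=\phi h_0$ solves \eqref{E:z} with a bounded potential. For $\arg\zeta=\pm\pi/3$ and large $|\zeta|$ this gives $(|z|^2)''\ge\frac14|\zeta||z|^2$. By the maximum principle,
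$$|z(x)|^2\le C_\delta\exp\Big(|\zeta|^{1/2}\big(2C_0\delta-\tfrac12\dist(x,\partial I)\big)\Big).$$
For small $\delta$, the right side tends to zero for all $x$ in the middle third of $(x_0,x_1)$. Hence $h_0(x,\cdot)\equiv0$ for these $x$, by the Phragm\'en--Lindel\"of principle. Then also $v_0=-h_0'/W=0$ there, a contradiction.
\end{proof}

\begin{proposition}
If $W=-\sin^2x$, then $\|E\|\le C\|L(\omega)E\|$ on $\cD_\omega$. Consequently $\omega\in\sigma(\cL)\setminus\sigma_{\rm Weyl}(\cL)$.
\end{proposition}

\begin{proof}
Put $s=|\sin x|$. Then $(L(\omega)E,E)_{L^2}=\|\nabla\times E\|^2+\|sE\|^2$, and Poincar\'e's inequality gives $\|w\|\le C(\|w'\|+\|sw\|)$. It therefore suffices to prove for $Y=(u,v)$, uniformly in $l>0$, that
\begin{equation}\label{E:lower}
\|Y\|\le C(\|h\|+\|sY\|).
\end{equation}

The divergence condition says that $p:=s^2u$ satisfies $p'=-\ri ls^2v$. Integration by parts gives $\int h\overline p\dd x=-\ri l\|sY\|^2$, so $l\|sY\|\le\|h\|$. Let $\delta=c/(1+l)$ with a small $c>0$, and let $F=\{x:\dist(x,\pi\mathbb Z)\ge\delta\}$. Since $s\ge2\delta/\pi$ on $F$,
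$$\|Y\|_{L^2(F)}\le\frac{\pi}{2c}(\|h\|+\|sY\|).$$

Let $x_0\in\pi\mathbb Z$ and $I=(x_0-2\delta,x_0+2\delta)$. We have $p(x_0)=0$ because $u\in L^2$. On $I$ the function $s$ increases with $|x-x_0|$, so $|u(x)|\le l\big|\int_{x_0}^x|v|\dd t\big|$. Hence $\|u\|_{L^2(I)}\le2c\|v\|_{L^2(I)}$. Poincar\'e's inequality and $v'=h+\ri lu$ give, with an absolute constant $C$,
$$\|v\|_{L^2(I)}\le C\big(\|v\|_{L^2(I\cap F)}+\delta\|h\|_{L^2(I)}+2c^2\|v\|_{L^2(I)}\big).$$
For small $c$ the last term can be absorbed. Squaring and summing over $x_0$ proves \eqref{E:lower}. So there is no Weyl sequence, while $\omega\in\sigma(\cL)$ by Proposition \ref{P:zero}.
\end{proof}

\end{document}
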